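\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\la}{\lambda}
\newcommand{\K}{{\mathrm K}}
\renewcommand{\S}{{\mathrm S}}
\renewcommand{\L}{{\mathrm L}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
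\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Additive saturation of branching rules]{Additive saturation of branching rules\\ with respect to an arbitrary embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\S\subseteq\K$ be connected reductive complex groups. Put $n=\dim\S$, and let $d$ be the greatest length of a weight of S in the Lie algebra of K. The highest weights of S in an irreducible K-representation are known to lie in a moment polytope. We prove that every point of this polytope is within $500\,n^2d$ of one of them. The bound depends neither on the representation nor on the dimension of K, and it has the correct order in $d$. We deduce that branching rules are saturated after a shift of bounded size, which is polynomial for plethysm and Kronecker coefficients. We also locate the lowest types for every pair $(\K,\S)$.

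The ingredients are a Gaussian estimate for the matrix coefficient of an extremal vector, Kirillov's character formula, two test functions on Euclidean space, and the branching algebra.
\end{abstract}
\maketitle

\section{Introduction}\label{sec_Intro}

Let K be a connected reductive group over $\bbC$, with a connected reductive subgroup S. The irreducible K-representation with highest weight $\la$ will be written $\L_\K(\la)$. We call $\nu$ a \emph{type} of a representation if $\L_\S(\nu)$ occurs in it. The problem of finding the types of $\L_\K(\la)$ contains the positivity problems for tensor products, for plethysm and for Kronecker coefficients.

Geometry supplies a first approximation. Call a vector \emph{extremal} if it is a K-translate of a highest weight vector. Each extremal $v\in\L_\K(\la)$ has a moment $\Phi(v)$ with respect to S, and the dominant moments form a convex polytope $\Delta(\la)$. The rational points of $\Delta(\la)$ are exactly the $\nu/k$ with $\nu$ a type of $\L_\K(k\la)$ (see \cite{Heckman}, \cite{Ness}, \cite{Brion}).

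In the best case the branching rule is \emph{saturated}: each $\mu\in\Delta(\la)$ satisfying the obvious congruence is a type. This holds for tensor products of $\GL_m$-representations \cite{KT}, and for other tensor products it holds up to a fixed multiplicative factor \cite{KM}. It fails for Kronecker coefficients \cite{BOR}, whose positivity is NP-hard to decide \cite{IMW}.

The polytope also governs the \emph{lowest} types. Following \cite{WZ}, S is \emph{small} in K if the lowest types stay bounded as $\la$ varies, and Webster \cite{Webster} related this property to the moment map. For the principal $\fsl_2$ in $\fsl_N$, $N\ge3$, Lhou and Willenbring \cite{LW} proved that every irreducible representation has a constituent of dimension at most $N$, and that this is sharp. They asked for bounds in general.

Both subjects lead to one question: \emph{how far can a point of $\Delta(\la)$ be from the nearest type?} Finite generation of the branching algebra gives a bound for each pair, with no control on its size. Concentration estimates as in \cite{KW}, \cite{CHM} give an error that grows like the square root of $\la$. An error independent of $\la$ can be read off Kirillov's formula, in which the multiplicities are convolved with a box spline \cite{DV}; similar zonotopes appear in \cite{SvB}. That error is a sum over all the roots of K. For the principal embedding it has order $N^3$, where the true order is $N$. When S is a torus, on the other hand, rounding in the manner of Shapley and Folkman \cite{Starr} gives an error in which the size of K plays no role.

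Our main result is that the last phenomenon is general. Measure weights of S with any invariant inner product, and put
\[
 n=\dim\S,\qquad d=\max\{|\alpha|:\alpha\text{ is a weight of S in }\fk\}.
\]

\begin{thm}\label{thm_main}
Let $v\in\L_\K(\la)$ be extremal, and let $\mu$ be the dominant conjugate of $\Phi(v)$. Then the $\S$-representation generated by $v$ has a type $\nu$ with
\[
 |\nu-\mu|\le 500\,n^2d .
\]
In particular, every point of $\Delta(\la)$ is within $500\,n^2d$ of a type of $\L_\K(\la)$.
\end{thm}

The linear dependence on $d$ is sharp, and some dependence on $n$ is necessary (Remark \ref{rem_sharp}). We do not know the best power of $n$.

The error can be absorbed into a fixed shift, which gives exact statements. Let $\Lambda$ be the lattice generated by the weights of S in $\fk$. All weights of S in $\L_\K(\la)$ lie in one coset of $\Lambda$, and we write $\mu\equiv\la$ if $\mu$ lies in that coset. Let $\rho_\K$ be half the sum of the positive roots of K.

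\begin{thm}\label{thm_shift}
Let $\S$ be semisimple, with lengths given by its Killing form. There is a constant $C_\S$, depending only on $\S$, with the following property. Suppose that $\K\supseteq\S$ is semisimple and simply connected, and that $\fs$ contains no non-zero ideal of $\fk$. Then there are an integer $0\le M\le C_\S d^2$ and a weight $\mu_0$ such that, for all $\la$ and $\mu$,
\[
 \mu\in\Delta(\la)\text{ and }\mu\equiv\la\quad\Longrightarrow\quad \mu+\mu_0\text{ is a type of }\L_\K(\la+M\rho_\K).
\]
\end{thm}

For plethysm and for the Kronecker coefficients $g$, the shift has polynomial size in all parameters. Here partitions are added and multiplied part by part.

\begin{thm}\label{thm_pleth}
There is an absolute constant $C$ such that the following hold for all $m\ge2$.
\begin{enumerate}
\item[(a)] For each $e\ge2$ there are partitions $\la_0,\mu_0$, with $\la_0$ of size at most $Cm^6e$, having this property. If $\mu$ has at most $m$ parts and $s_{k\mu}$ occurs in $s_{k\la}[s_e]$ for some $k\ge1$, then $s_{\mu+\mu_0}$ occurs in $s_{\la+\la_0}[s_e]$.
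\item[(b)] There are partitions $\la_0,\mu_0,\mu_0'$ of size at most $Cm^8$ having this property. If $\mu,\mu'$ have at most $m$ parts and $g(k\la,k\mu,k\mu')>0$ for some $k\ge1$, then $g(\la+\la_0,\mu+\mu_0,\mu'+\mu_0')>0$.
\end{enumerate}
\end{thm}

For (b), any error polynomial in $\dim\K$ would give a polynomial shift. In (a) the dimension of K can be exponential in $m$ and $e$, and the uniformity of Theorem \ref{thm_main} is needed.

Theorems \ref{thm_main} and \ref{thm_shift} are proved in Section \ref{sec_General}, by reduction to vectors whose moment is near zero. Those vectors are treated in Section \ref{sec_Extremal}, after notation is fixed in Section \ref{sec_Notation}. Section \ref{sec_Plethysm} proves Theorem \ref{thm_pleth}. In Section \ref{sec_View} we return to lowest types, and show that the moment polytope of any projective variety is approximated in degree $k$ at a uniform rate $1/k$.

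The idea of integrating a matrix coefficient near a zero of the moment map is used by Franks and Walter \cite{FW}, for a fixed vector and tensor powers tending to infinity. Our point is that, for extremal vectors, the Gaussian approximation holds on a ball whose radius depends only on $n$ and $d$. Test functions supported in that ball then suffice. They are used as in linear programming bounds for packings (compare \cite{CE}).

\section{Notation and conventions}\label{sec_Notation}

Representations are rational, finite dimensional and complex. Except in Theorem \ref{thm_shift} and Lemma \ref{lem_top}, we allow any homomorphism $\S\to\K$ in place of an inclusion. Then $d$ means the greatest length of a weight of S in $\fk\oplus\fs$. If $d=0$ then S is a torus acting by scalars on $\L_\K(\la)$, so we assume $d>0$.

\subsection{Lie theoretic setup}

Choose maximal compact subgroups $\S_c$ and $\K_c$, the first mapping into the second. Every representation carries an invariant Hermitian form, linear in the first argument. The real vector space $\fp=i\operatorname{Lie}(\S_c)$ has dimension $n$ and acts by Hermitian operators. We identify it with its dual by the chosen inner product. Weights of S then lie in a Cartan subspace $\ft\subseteq\fp$, with dominant chamber $\ft_+$. Let $\rho$ be half the sum of the positive roots of S. Each $\xi\in\fp$ is conjugate to an element of $\ft$, so
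\begin{equation}\label{eq_ad}
 \|\ad_\fk\xi\|\le d|\xi|
\end{equation}
in the operator norm.

Let $j$ be the $\S_c$-invariant function on $\fp$ given on $\ft$ by
\[
 j(\xi)=\prod_{\alpha>0}\frac{\sin(\alpha(\xi)/2)}{\alpha(\xi)/2}.
\]
Kirillov's formula, which for compact groups follows from \cite{HC}, states that
\begin{equation}\label{eq_Kirillov}
 j(\xi)\,\frac{\ch\L_\S(\eta)(e^{i\xi})}{\dim\L_\S(\eta)}=\int_{\S_c}e^{i(\Ad(x)(\eta+\rho),\,\xi)}\,dx .
\end{equation}
Here $dx$ has total mass one. Our Fourier transform is $\hat h(y)=\int_\fp h(\xi)e^{i(y,\xi)}d\xi$.

\subsection{Moment polytopes}

For a non-zero vector $v$ in an S-representation $V$, define $\Phi(v)\in\fp$ by
\[
 (\Phi(v),\xi)=\langle\xi v,v\rangle/\langle v,v\rangle .
\]
For an irreducible closed S-stable subvariety $Y\subseteq\bbP(V)$, put $\Delta(Y)=\Phi(Y)\cap\ft_+$. By \cite[Appendix]{Ness} and \cite{Brion}, this is a convex polytope, and its rational points are the $\nu/k$ for which $\nu$ is a type of
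\[
 \bbC[Y]_k^*=\operatorname{span}\{y^{\otimes k}:[y]\in Y\}.
\]
The extremal lines in $\L_\K(\la)$ form such a variety, on which $\K_c$ acts transitively. Its polytope is $\Delta(\la)$, and in this case $\bbC[Y]_k^*=\L_\K(k\la)$.

\subsection{The branching semigroup}

We need the following standard fact (see \cite[Section 2]{LW}).

\begin{prop}\label{prop_semigroup}
If $\nu_1$ is a type of $\L_\K(\la_1)$ and $\nu_2$ is a type of $\L_\K(\la_2)$, then $\nu_1+\nu_2$ is a type of $\L_\K(\la_1+\la_2)$.
\end{prop}
\begin{proof}
The sum of all the $\L_\K(\la)$ is a graded subalgebra of the domain $\bbC[\K]$. Multiply two S-highest weight vectors in it.
\end{proof}

\section{Extremal vectors}\label{sec_Extremal}

\subsection{A Gaussian estimate}

What matters in the next lemma is that the error is bounded by a multiple of the variance, however large or small the variance is.

\begin{lem}\label{lem_gauss}
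Let $v\in\L_\K(\la)$ be an extremal unit vector. Let $\xi\in i\operatorname{Lie}(\K_c)$, and suppose that $a=\|\ad\xi\|\le\frac12$. Put
\[
 m=\langle\xi v,v\rangle,\qquad q=\tfrac12\left(\|\xi v\|^2-m^2\right).
\]
Then $\langle e^{i\xi}v,v\rangle=\exp(im-q+E)$ with $|E|\le aq$.
\end{lem}
\begin{proof}
After conjugating by $\K_c$, we may take $v$ to be a highest weight vector. Put $F_\la(t)=\langle e^{it\xi}v,v\rangle$. The first two derivatives of $\log F_\la$ at $0$ are $im$ and $-2q$. It is enough to show that $F_\la$ has no zero on $[0,1]$, and that on this interval
\begin{equation}\label{eq_log}
 \left|(\log F_\la)'(t)-im+2qt\right|\le3aq\,t^2 .
\end{equation}

We have $F_{\la+\la'}=F_\la F_{\la'}$, and $m$ and $q\ge0$ are additive in $\la$. So the assertion passes to sums of weights, and from a positive multiple of $\la$ to $\la$. It is trivial for characters of K. Let $\fu$ be the nilradical of a standard maximal parabolic subalgebra. The sum of the roots in $\fu$ is a positive multiple of the corresponding fundamental weight. Thus we may assume that $\la$ is this sum, and that $v$ spans $\wedge^{\mathrm{top}}\fu$ inside $\wedge\fk$.

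With respect to $\fk=\fu\oplus\fu^\perp$, write
\[
 \ad\xi=\begin{pmatrix}A_1&C^*\\ C&A_2\end{pmatrix},\qquad
 e^{it\ad\xi}=\begin{pmatrix}D(t)&*\\ B(t)&*\end{pmatrix}.
\]
Then $F_\la(t)=\det D(t)$, and
\[
 D'=i(A_1D+C^*B),\qquad B'=i(CD+A_2B),\qquad D(0)=1,\qquad B(0)=0 .
\]
Since $\|D'\|\le a\le\frac12$, the matrix $D(t)$ is invertible on $[0,1]$, with $\|D(t)^{-1}\|\le2$. Solving the second equation gives
\[
 B(t)D(t)^{-1}=i\int_0^te^{i(t-s)A_2}\,C\,D(s)D(t)^{-1}\,ds .
\]
The first factor of the integrand is unitary, and
\[
 \|e^{i(t-s)A_2}-1\|\le(t-s)a,\qquad\|D(s)D(t)^{-1}-1\|\le2(t-s)a .
\]
In the Hilbert--Schmidt norm we therefore have
\[
 \|B(t)D(t)^{-1}-itC\|_{2}\le\tfrac32at^2\|C\|_{2}.
\]
Now $(\log\det D)'=i\tr A_1+i\tr(C^*BD^{-1})$, so by the Cauchy--Schwarz inequality
\[
 \left|(\log F_\la)'(t)-i\tr A_1+t\|C\|_2^2\right|\le\tfrac32at^2\|C\|_2^2 .
\]
Letting $t\to0$ shows that $m=\tr A_1$ and $2q=\|C\|_2^2$. This is \eqref{eq_log}.
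\end{proof}

\subsection{Two test functions}

Call a function $h\ge0$ on $\fp$ a \emph{bump} if it is bounded, has compact support, and is a non-increasing function of $|\xi|$. If $Q$ is a positive semidefinite quadratic form and $0<t\le1$, then
\begin{equation}\label{eq_dilate}
 \int h\,e^{-tQ}=t^{-n/2}\int h(\xi/\sqrt t)\,e^{-Q(\xi)}\,d\xi\le t^{-n/2}\int h\,e^{-Q}.
\end{equation}

\begin{lem}\label{lem_test}
For each $r>0$ there are bumps $f$ and $f_1$ supported in the ball $|\xi|\le r$, with $\int f>0$, such that
\begin{enumerate}
\item[(i)] $f_1\ge f/3$;
\item[(ii)] $\hat f\ge0$ and $\hat f_1\le\hat f$;
\item[(iii)] $\hat f_1(y)\le\hat f(y)/5$ whenever $|y|\ge30n/r$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $b=2r/5$ and $s=r/(5\sqrt n)$. Let $u$ be the indicator function of the ball of radius $b$, and let $\kappa$ be the uniform probability density on the ball of radius $s$. Define
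\[
 f=u*u,\qquad f_1=u*u*\kappa .
\]
These functions, and also $u*\kappa$, are radial and log-concave, so they are bumps. Their supports have radius at most $2b+s\le r$. Since $\hat u$ and $\hat\kappa$ are real and $|\hat\kappa|\le1$, (ii) holds.

Let $z$ be a random vector with density $\kappa$. Its component $z_1$ along any unit vector has an even unimodal density, with maximum
\[
 \frac{\Gamma(\frac n2+1)}{s\sqrt\pi\,\Gamma(\frac{n+1}2)}\le\frac1s\sqrt{\frac{n+1}{2\pi}}\le\frac{3\sqrt n}{5s}=\frac{3n}r .
\]
This density has total variation at most $6n/r$. Hence $|\hat\kappa(y)|\le6n/(r|y|)$, which gives (iii).

Finally, let $|\xi|=b$, and take $z_1$ along $\xi$. If $z_1\ge s^2/(2b)$ then $|\xi-z|\le b$. So
\[
 (u*\kappa)(\xi)\ge\frac12-\frac{s^2}{2b}\cdot\frac{3n}r=\frac12-\frac3{20}>\frac13 .
\]
As $u*\kappa$ is a bump, it follows that $u*\kappa\ge u/3$. Convolving with $u$ gives (i).
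\end{proof}

\subsection{Vectors of small moment}

From now on $r=1/(15nd)$, and $f$, $f_1$ are as in Lemma \ref{lem_test}. For a unit vector $v$, let $p_\eta$ be the squared norm of its isotypic component of type $\eta$. Put
\[
 Q(\xi)=\tfrac12\left(\|\xi v\|^2-\langle\xi v,v\rangle^2\right),
\]
a positive semidefinite quadratic form on $\fp$.

\begin{prop}\label{prop_small}
Let $v\in\L_\K(\la)$ be an extremal unit vector with $|\Phi(v)|\le nd$. Then
\[
 \sum_{|\eta+\rho|<450n^2d}p_\eta\ \ge\ \frac1{30}\,\frac{\int f\,e^{-Q}}{\int f}\ >\ 0 .
\]
\end{prop}
\begin{proof}
Put $\phi(\xi)=j(\xi)\langle e^{i\xi}v,v\rangle$, and let $h$ be a bump supported in $|\xi|\le r$. By Schur's lemma, the average of $\langle e^{i\xi}v,v\rangle$ over the $\S_c$-conjugates of $\xi$ is
\[
 \sum_\eta p_\eta\,\frac{\ch\L_\S(\eta)(e^{i\xi})}{\dim\L_\S(\eta)} .
\]
Since $h$ and $\hat h$ are radial, \eqref{eq_Kirillov} gives
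\begin{equation}\label{eq_spectral}
 \int h\,\phi=\sum_\eta p_\eta\,\hat h(\eta+\rho).
\end{equation}

We now estimate the left side. Let $|\xi|\le r$, and put $\delta=1/(15n)$. By \eqref{eq_ad} and Lemma \ref{lem_gauss},
\[
 \phi(\xi)=j(\xi)\,e^{i(\Phi(v),\xi)}\,e^{-Q(\xi)}\,e^{E},\qquad|E|\le\delta\,Q(\xi).
\]
Here $|(\Phi(v),\xi)|\le\frac1{15}$. Also $1\ge j(\xi)\ge1-\frac n2\cdot\frac{\delta^2}{24}\ge\frac{14}{15}$, because S has at most $n/2$ positive roots and each has length at most $d$. Consequently
\[
 |\phi-e^{-Q}|\le e^{-Q}\left(\tfrac2{15}+e^{\delta Q}-1\right).
\]
Multiply by $h$, integrate, and use \eqref{eq_dilate} with $t=1-\delta$. Since $(1-\delta)^{-n/2}\le(14/15)^{-1/2}<\frac{16}{15}$, we obtain
\begin{equation}\label{eq_compare}
 \left|\int h\,\phi-\int h\,e^{-Q}\right|\le\frac15\int h\,e^{-Q}.
\end{equation}

Apply \eqref{eq_spectral} and \eqref{eq_compare} to $h=f_1$ and to $h=f$. By Lemma \ref{lem_test}(i),
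\[
 \sum_\eta p_\eta\left(\hat f_1-\tfrac15\hat f\right)(\eta+\rho)\ \ge\ \left(\frac45\cdot\frac13-\frac15\cdot\frac65\right)\int f\,e^{-Q}=\frac2{75}\int f\,e^{-Q}.
\]
By (iii), the terms with $|\eta+\rho|\ge30n/r=450n^2d$ are at most zero. By (ii), each remaining term is at most $\frac45p_\eta\int f$. The proposition follows.
\end{proof}

\section{Passing to the general case}\label{sec_General}

\subsection{An arbitrary moment}

We move the moment close to zero by the usual shifting trick \cite[Appendix]{Ness}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Translating $v$ by $\S_c$, we may assume that $\Phi(v)=\mu\in\ft_+$. Then $\mu$ is a convex combination of the weights of S in $\L_\K(\la)$. Fix one such weight $\omega$. Any two of them differ by an element of $\Lambda$, so
\[
 \mu=\omega+c_1\alpha_1+\cdots+c_l\alpha_l ,
\]
where $l\le n$, the $c_i$ are real, and the $\alpha_i$ are weights of S in $\fk$. Rounding the $c_i$ produces an integral weight within $nd/2$ of $\mu$. Let $\mu_1$ be its dominant conjugate. As $\mu$ is dominant, we still have $|\mu_1-\mu|\le nd/2$.

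Let $v'$ be a lowest weight vector of $\L_\S(\mu_1)^*$. Then $v\otimes v'$ is extremal for $\K\times\S$. For the diagonal homomorphism $\S\to\K\times\S$, the number $d$ is unchanged, and $\Phi(v\otimes v')=\mu-\mu_1$. By Proposition \ref{prop_small}, $v\otimes v'$ has a non-zero component of some type $\eta$ with $|\eta|\le|\eta+\rho|<450n^2d$.

Therefore the S-representation generated by $v$ has a type $\nu$ such that $\L_\S(\eta)$ occurs in $\L_\S(\nu)\otimes\L_\S(\mu_1)^*$. Equivalently, $\L_\S(\nu)$ occurs in $\L_\S(\mu_1)\otimes\L_\S(\eta)$. Then $\nu-\mu_1$ is a weight of $\L_\S(\eta)$, and
\[
 |\nu-\mu|\le|\eta|+nd/2\le500\,n^2d.\qedhere
\]
\end{proof}

\begin{rem}\label{rem_sharp}
For the principal $\SL_2\to\SL_N$ with $N\ge3$, the defining representation has the single type $N-1$. Its polytope contains $0$, and $d=2(N-1)$. So the error can be $d/2$ with $n=3$ and $d$ arbitrarily large. For the maximal torus of $(\SL_2)^n$ acting on $(\bbC^2)^{\otimes n}$, the types are $(\pm1,\dots,\pm1)$ and $d=2$. The error at the origin is $\frac12\sqrt n\,d$.
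\end{rem}

\subsection{Absorbing the error}

\begin{lem}\label{lem_absorb}
For $1\le i\le p$, suppose that $\nu_i$ and $\nu_i+\beta_i$ are both types of $\L_\K(\la_i)$. Let $A$ be a positive integer such that every $x\in\Lambda$ with $|x|\le500\,n^2d$ can be written as $\sum c_i\beta_i$ with integers $|c_i|\le A$. Put
\[
 \la_0=2A\sum_i\la_i,\qquad\mu_0=A\sum_i(2\nu_i+\beta_i).
\]
If $\mu\in\Delta(\la)$ and $\mu\equiv\la$, then $\mu+\mu_0$ is a type of $\L_\K(\la+\la_0)$.
\end{lem}
\begin{proof}
Theorem \ref{thm_main} provides a type $\nu$ of $\L_\K(\la)$ with $|\mu-\nu|\le500\,n^2d$. Since $\mu-\nu\in\Lambda$, we can write $\mu-\nu=\sum c_i\beta_i$ with $|c_i|\le A$. Then
\[
 \mu+\mu_0=\nu+\sum_i\bigl((A-c_i)\nu_i+(A+c_i)(\nu_i+\beta_i)\bigr),
\]
and Proposition \ref{prop_semigroup} applies.
\end{proof}

\subsection{Types near the top}

In this subsection S and K are as in Theorem \ref{thm_shift}. The \emph{coordinates} of a weight of K are its coefficients in the fundamental weights. The pairs of types needed in Lemma \ref{lem_absorb} come from a standard comparison with generalized Verma modules.

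\begin{lem}\label{lem_top}
Let $\gamma$ be a regular dominant cocharacter of $\S$, and let $H$ be a positive integer. There are a dominant weight $\la$ of $\K$ with coordinates at most $H$, and a type $\nu$ of $\L_\K(\la)$, with the following property. For each weight $\beta$ of $\S$ in $\fk/\fs$ with $0<\langle\beta,\gamma\rangle\le H$, the weight $\nu-\beta$ is also a type of $\L_\K(\la)$.
\end{lem}
\begin{proof}
Write $\fk=\fu^-\oplus\fl\oplus\fu$ according to the sign of the eigenvalues of $\gamma$. Then $\fn^-=\fs\cap\fu^-$ is the sum of the negative root spaces of S. Choose a Cartan subalgebra of $\fk$ containing $\ft$, and a positive system containing the roots in $\fu$. Let $\la$ have coordinate $H$ at the simple roots in $\fu$, and coordinate $0$ at the others. Let $\nu$ be its restriction to $\ft$.

Now $\L_\K(\la)$ is a quotient of the generalized Verma module $U(\fu^-)\otimes\bbC_\la$. The kernel is generated by highest weight vectors of weights $\la-(H+1)\alpha$, with $\alpha$ a simple root in $\fu$. Define the depth of a vector of weight $\omega$ to be $\langle\la-\omega,\gamma\rangle$. The kernel lies in depth greater than $H$, so the two modules agree in depth at most $H$.

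The types of an S-representation $V$ are the weights in $V/\fn^-V$. By the Poincar\'e--Birkhoff--Witt theorem, for $V=\L_\K(\la)$ this quotient has the same weights as $\Sym(\fu^-/\fn^-)\otimes\bbC_\nu$ in depth at most $H$. Since $\fk/\fs$ is self-dual, these weights include $\nu$ and each $\nu-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_shift}]
Implied constants in this proof depend only on S. Note that $1=O(d)$.

By hypothesis, every simple ideal of $\fs$ acts non-trivially on $\fk/\fs$. So each simple root of S is a difference of two weights of $\fk/\fs$. List two such weights for each simple root. Add to the list one weight of $\fk/\fs$ from each coset of the root lattice that contains one. After discarding zeros we have weights $\beta_1,\dots,\beta_p$, with $p=O(1)$.

Let $x\in\Lambda$ with $|x|\le500\,n^2d$. Subtracting $O(1)$ of the $\beta_i$ from $x$ leaves an element of the root lattice of length $O(d)$. That element is an integer combination of simple roots with coefficients $O(d)$. Hence $x=\sum c_i\beta_i$ with integers $c_i=O(d)$.

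Fix regular dominant cocharacters of S that span $\ft$, independently of K. Each $\beta_i$ has non-zero pairing with one of them, and this pairing is $O(d)$. Apply Lemma \ref{lem_top} to $\pm\beta_i$. It gives a weight $\la_i$ with coordinates $O(d)$ such that $\L_\K(\la_i)$ has two types differing by $\beta_i$.

Lemma \ref{lem_absorb} now applies with $A=O(d)$, and the resulting $\la_0$ has coordinates $O(d^2)$. Let $M$ be its largest coordinate. By Proposition \ref{prop_semigroup}, we may replace $\la_0$ by $M\rho_\K$ if we add to $\mu_0$ any type of $\L_\K(M\rho_\K-\la_0)$.
\end{proof}

\section{The case of plethysm and Kronecker coefficients}\label{sec_Plethysm}

We prove Theorem \ref{thm_pleth} by giving explicit data for Lemma \ref{lem_absorb}. The weights $\epsilon_1,\dots,\epsilon_m$ of $\GL_m$ on $\bbC^m$ are taken to be orthonormal. In both parts, the hypothesis of the theorem puts the given weight in $\Delta(\la)$. The congruence is then automatic, since it only concerns the sizes of the partitions.

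\subsection{Plethysm}

Let $\S=\GL_m$, $W=\Sym^e\bbC^m$ and $\K=\GL(W)$. Then $n=m^2$ and $d=\sqrt2\,e$, and $\Lambda$ consists of the integer vectors with sum zero.

The principal specialization $s_{(2,1)}(1,t,\dots,t^e)$ begins with $t+2t^2$. So $\L_\K(2,1)$ has the types $(3e-1,1)$ and $(3e-2,2)$. Their difference is $\beta_2=\epsilon_1-\epsilon_2$.

For $3\le i\le m$, consider the two sets of monomials
\[
 \{x_1^{e-1}x_1,\dots,x_1^{e-1}x_i\}\qquad\text{and}\qquad\{x_1^{e-1}x_1,\dots,x_1^{e-1}x_{i-1},\ x_1^{e-2}x_2^2\}.
\]
Each spans a subspace stable under the Borel subgroup of S. Their exterior products are therefore S-highest weight vectors in $\wedge^iW$. The weights differ by $\beta_i=\epsilon_1+\epsilon_i-2\epsilon_2$.

Every $y\in\Lambda$ satisfies
\[
 y=(2y_1+y_2)\beta_2+\sum_{i\ge3}y_i\beta_i .
\]
So we may take $A=2200\,m^4e$. The partition $\la_0$ then has size
\[
 2A\Bigl(3+\sum_{i=3}^mi\Bigr)=Am(m+1).
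\]
This proves (a).

\subsection{Kronecker coefficients}

Let $\S=\GL_m\times\GL_m$ and $\K=\GL(\bbC^m\otimes\bbC^m)$. The multiplicity of the type $(\mu,\mu')$ in $\L_\K(\la)$ is $g(\la,\mu,\mu')$. Here $n=2m^2$ and $d=2$, and $\Lambda$ is the root lattice of S.

Take the partitions $\sigma=(2m-1,2m-3,\dots,1)$ and $\tau=(m^2-1,1)$ of $m^2$. For symmetric group characters,
\[
 \chi^\tau\chi^\sigma=\operatorname{Ind}\operatorname{Res}\chi^\sigma-\chi^\sigma ,
\]
where we restrict to the symmetric group on $m^2-1$ letters. This contains every partition obtained from $\sigma$ by moving one box. It also contains $\sigma$, which has $m\ge2$ corners. So $\L_\K(\tau)$ has the types $(\sigma,\sigma)$ and $(\sigma,\sigma)+\beta$ for each of the $2m-2$ simple roots $\beta$ of S.

The coefficients of $y\in\Lambda$ in the simple roots are partial sums of its entries, so they are at most $\sqrt m\,|y|$ in absolute value. We may take $A=4000\,m^5$. Then $\la_0=2A(2m-2)\tau$ has size at most $16000\,m^8$, and the two components of $\mu_0$ have the same size as $\la_0$. This proves (b).

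\section{A view from small subalgebras and invariant theory}\label{sec_View}

We return to the question of \cite{LW}. Let $\ell(\la)$ be the least length of a type of $\L_\K(\la)$.

\begin{cor}\label{cor_lowest}
For every pair $(\K,\S)$ and every $\la$,
\[
 \dist(0,\Delta(\la))\le\ell(\la)\le\dist(0,\Delta(\la))+500\,n^2d .
\]
If $\S$ is semisimple and small in $\K$, then $\ell(\la)\le500\,n^2d$ for all $\la$.
\end{cor}
\begin{proof}
The first inequality holds because types lie in $\Delta(\la)$, and the second is Theorem \ref{thm_main}. If S is small, then $k\dist(0,\Delta(\la))\le\ell(k\la)$ is bounded in $k$. So $0\in\Delta(\la)$.
\end{proof}

For the principal $\fsl_2$ in $\fsl_N$ this gives a bound linear in $N$. That is the order found in \cite{LW}, although our constant is far from theirs.

Since Theorem \ref{thm_main} concerns a single extremal vector, it also applies to arbitrary projective varieties. Let $W$ be any S-representation and take $\K=\GL(W)$. Then $d$ is the larger of two numbers: the diameter of the set of weights of $W$, and the greatest length of a root of S.

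\begin{cor}\label{cor_variety}
Let $k$ be any positive integer.
\begin{enumerate}
\item[(a)] Let $Y\subseteq\bbP(W)$ be closed, irreducible and $\S$-stable. Every point of $\Delta(Y)$ is within $500\,n^2d/k$ of $\nu/k$ for some type $\nu$ of $\bbC[Y]_k^*$.
\item[(b)] If $w\in W$ is not in the null cone, then some homogeneous covariant $W\to\L_\S(\nu)$ of degree $k$, with $|\nu|\le500\,n^2d$, is non-zero at $w$.
\item[(c)] If $\|w\|=1$ and $\Phi(w)=0$, then the projection of $w^{\otimes k}$ onto the types with $|\nu|\le450\,n^2d$ has squared norm at least $k^{-n/2}/31$.
\end{enumerate}
\end{cor}
\begin{proof}
For $w\ne0$, the vector $w^{\otimes k}$ is extremal in $\Sym^kW$ and has moment $k\Phi(w)$. So (a) follows from Theorem \ref{thm_main}.

In (b), a vector $w_0$ of least norm in the closure of $\S\cdot w$ is non-zero, and $\Phi(w_0)=0$. The S-representation generated by $w^{\otimes k}$ contains $w_0^{\otimes k}$, so it has a type $\nu$ as required. Project $\Sym^kW$ equivariantly onto a copy of $\L_\S(\nu)$ in that subrepresentation.

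For (c), use Proposition \ref{prop_small} with $v=w^{\otimes k}$. The eigenvalues of $\xi$ on $W$ lie in an interval of length $d|\xi|$. So $Q/k\le d^2r^2/8\le1/1800$ on the support of $f$. By \eqref{eq_dilate} with $t=1/k$,
\[
 \int f\,e^{-Q}\ge k^{-n/2}e^{-1/1800}\int f.\qedhere
\]
\end{proof}

Part (a) involves neither the degree nor the dimension of $Y$. It replaces the rate $k^{-1/2}$, which concentration gives up to logarithms \cite{CHM}, by the rate $k^{-1}$. Part (c) is a counterpart, uniform in $w$ and valid for all $k$, of the asymptotic estimates for invariants in \cite{FW}.

In (b) one cannot ask for $\nu=0$. Derksen and Makam \cite{DM} showed that, for quadruples of cubic forms, the invariants that define the null cone need a degree exponential in the number of variables. Covariants of polynomially bounded highest weight, by contrast, are available in every degree. It remains to determine whether the factor $n^2$ in Theorem \ref{thm_main} can be lowered to $n$.

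\end{document}
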